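\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{label={\upshape(\arabic*)},topsep=.7ex,leftmargin=*}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf P}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathbf F}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathcal C}
\newcommand{\kbar}{\overline{k}}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}

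\title[Campana strong approximation with infinite weights]
{Campana strong approximation on Markoff surfaces with infinite weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14G05; Secondary 11G35, 11N36, 14G12, 14J26}
\keywords{Campana points, Markoff surfaces, strong approximation, conic bundles, primitive roots}

\begin{document}

\begin{abstract}
Wei proved Campana strong approximation with the Brauer--Manin obstruction on generalized Markoff surfaces for finite weights. We allow infinite weights, and we treat all smooth cubic surfaces containing a triangle of rational lines, with any finite set of points removed. Wei's conclusion persists when one line has infinite weight. When two lines do, it can fail, and we prove Campana strong approximation off a finite set of places. On $x^2+y^2+z^2-xyz=m$, the Campana points over $\ZZ$ satisfy approximation outside finitely many primes if and only if one of the three weights is finite.
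\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a number field. To $a,b,c\in k^\times$ and $m\in k\setminus\{0,4abc\}$ one attaches the generalized Markoff surface
\begin{equation}\label{eq:markoff}
 X_m:\quad (ax^2+by^2+cz^2)w-xyz=mw^3,
\end{equation}
a smooth cubic in $\PP^3_k$. The plane $w=0$ cuts out three lines $D_x,D_y,D_z$, on which $x,y,z$ respectively vanish. Let $U_m$ be their complement. For weights $n_x,n_y,n_z\in\ZZ_{\ge2}\cup\{\infty\}$, put
\[
 \Delta_{\boldsymbol n}=\Bigl(1-\frac1{n_x}\Bigr)D_x+\Bigl(1-\frac1{n_y}\Bigr)D_y+\Bigl(1-\frac1{n_z}\Bigr)D_z .
\]
Modulo a prime, a Campana point may meet a line of finite weight $n$ only with multiplicity at least $n$, and it may not meet a line of infinite weight; see \cite{PSTVA,NS}.

If all three weights are infinite, these are the integral points of $U_m$. For $k=\QQ$ and $a=b=c=1$ they were studied by Ghosh and Sarnak \cite{GS}, Loughran and Mitankin \cite{LM}, and Colliot-Th\'el\`ene, Wei and Xu \cite{CTWX}. Approximation for them fails even after finitely many primes are discarded \cite[Theorem~1.1]{CTWX}.

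If all weights are finite, Wei \cite{Wei} proved Campana strong approximation with the Brauer--Manin obstruction for $(X_m,\Delta_{\boldsymbol n})$, and for $(X_m,(1-1/n)H)$ with $H$ any hyperplane section. He notes that his arguments neither reach infinite weights nor allow the vertices of the triangle to be removed. In the absence of a boundary, Zhang \cite{Zhang} has since shown that approximation with the Brauer--Manin obstruction on a smooth cubic surface survives the removal of finitely many points. Mixed weights were considered by Mitankin and Uhlemann \cite{MU}, for $k=\QQ$ and $a=b=c=1$ and with another adelic space. When exactly one weight is finite, they show that weak approximation holds if $m-4$ is a square and fails otherwise.

Our first theorem covers the whole range between the two extreme cases. The definitions are those of \cite{Wei} and are recalled in Section~\ref{sec:prelim}.

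\begin{thm}\label{thm:main}
Let $X\subset\PP^3_k$ be a smooth cubic surface containing two intersecting $k$-lines, let $Z\subset X$ be a finite closed subset, and let $H$ be a hyperplane section. Give each irreducible component $H_i$ of $H$ a weight $n_i\in\ZZ_{\ge2}\cup\{\infty\}$. Put $\Delta=\sum(1-1/n_i)H_i$, and let $H_\infty$ be the union of the components of infinite weight.
\begin{enumerate}
\item If $H_\infty$ is empty or a line, then $(X\setminus Z,\Delta)$ satisfies Campana strong approximation with the Brauer--Manin obstruction.
\item If $H_\infty$ is a conic, possibly reducible, with a smooth $k$-point, then $(X\setminus Z,\Delta)$ satisfies Campana strong approximation off some finite set of places.
\end{enumerate}
\end{thm}

Part (1) contains \cite[Theorem~1.1 and Corollary~1.2]{Wei}, and it allows the vertices to be removed. The main new case is (2). There the conclusion of (1) is false in general, even off the archimedean places (Remark~\ref{rem:false}).

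\begin{cor}\label{cor:markoff}
If at least one of $n_x,n_y,n_z$ is finite, then $(X_m\setminus Z,\Delta_{\boldsymbol n})$ satisfies Campana strong approximation off a finite set of places, for every finite closed $Z\subset X_m$.
\end{cor}

For the classical surfaces we can keep the Campana conditions at the omitted primes as well. This gives an exact criterion.

\begin{thm}\label{thm:Z}
Let $k=\QQ$, $a=b=c=1$ and $m\in\ZZ\setminus\{0,4\}$. For each prime $p$, let $\CC_p\subset X_m(\QQ_p)$ be the set of local Campana points of $\Delta_{\boldsymbol n}$ on the $\ZZ$-model \eqref{eq:markoff}. The following are equivalent.
\begin{enumerate}
\item At least one of $n_x,n_y,n_z$ is finite.
\item The set of points of $U_m(\QQ)$ lying in $\CC_p$ for every prime $p$ is nonempty, and it is dense in $\prod_{p\notin S}\CC_p$ for some finite set $S$ of primes.
\end{enumerate}
\end{thm}

The implication (2)$\Rightarrow$(1) is \cite[Theorem~1.1]{CTWX}; we prove the converse. With two infinite weights we do not determine the closure at the exceptional places; see Remark~\ref{rem:open}.

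To explain the difficulty, take $n_y=n_z=\infty$ in Theorem~\ref{thm:Z}. One needs \emph{integers} $t=x/w$, in prescribed residue classes, for which $(t^2-4)(t^2-m)$ is a norm from $\QQ(\sqrt{m-4})$. The usual fibration argument for such a problem relies on Schinzel's hypothesis. We use instead the bisections $t=\tau+u+\delta/u$ of the conic bundle, which are parametrized by a quartic del Pezzo surface $Y$. One bisection carries few integral points, because $u$ has to divide $\delta$. We therefore move the bisection along a conic in $Y$ by a unit. This preserves its denominators and changes the prime factors of $\delta$. A given prime can be made to divide $\delta$ as soon as the units generate a large enough group modulo that prime. Such primes are supplied unconditionally by the method that Gupta and Murty \cite{GM} and Heath-Brown \cite{HB} developed for Artin's primitive root conjecture. The splitting of a conic bundle by a change of variable goes back at least to Mestre \cite{Mestre}. For the use of Pell units on two conic fibrations to produce integral points, see \cite{Coccia,AL}.

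Section~\ref{sec:prelim} contains the definitions and two lemmas on conics. Theorem~\ref{thm:main}(1) is proved in Section~\ref{sec:one}, Theorem~\ref{thm:main}(2) in Section~\ref{sec:two}, and Theorem~\ref{thm:Z} in Section~\ref{sec:Z}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Campana strong approximation}

For a finite place $v$ of $k$ we write $\OO_v$, $\FF_v$ and $\ord_v$ for the valuation ring, the residue field and the valuation, and we put $Nv=\#\FF_v$. Outside Section~\ref{sec:Z}, a set called $S$ is finite and contains the archimedean places.

Let $X$ be a smooth projective surface, $Z\subset X$ a finite closed subset, and $\Delta=\sum(1-1/n_i)H_i$ with distinct prime divisors $H_i$. Fix a projective $\OO_S$-model of $X$. Reductions of subvarieties always refer to their closures in this model. For $v\notin S$, let $\CC_v=\CC_v(X\setminus Z,\Delta)$ be the set of points of $X(k_v)$ that reduce outside $Z$ and whose intersection multiplicity with each $k_v$-component of each $H_i$ is zero or, if $n_i<\infty$, at least $n_i$. This set is open. The Campana adelic space is the restricted product of the $(X\setminus Z)(k_v)$ with respect to the $\CC_v$. It does not depend on the model.

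A point is \emph{strict} if it lies outside $Z$ and the $H_i$. Following \cite[Definition~2.1]{Wei}, \emph{Campana strong approximation off $T$} means that the strict $k$-points are dense in the restricted product over $v\notin T$. \emph{Campana strong approximation with the Brauer--Manin obstruction} means that their closure in the full space is the subset orthogonal to $\Br(X)=\Br(X\setminus Z)$.

We use the following theorem of Salberger and Skorobogatov \cite{SS}: if $X$ is a quartic del Pezzo surface with a $k$-point, then $X(k)$ is dense in $X(\A_k)^{\Br}$. By blowing up a point, the same holds for a smooth cubic surface with a $k$-line. For these surfaces $\Br(X)$ is finite modulo constants. Hence $X(\A_k)^{\Br}$ is open and closed, and it is defined by conditions at finitely many places.

\subsection{Conics and conic bundles}

The next lemma is essentially \cite[Lemma~2.6]{Wei}, which rests on \cite{NS}.

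\begin{lem}\label{lem:conic}
Let $C\subset X$ be a curve isomorphic to $\PP^1_k$ that meets $\bigcup H_i$ in at most two geometric points and is disjoint from $Z$ and from the components of infinite weight. Let $W=\prod_{v\in T}W_v\times\prod_{v\notin T}\CC_v$, with $T\supset S$ finite and each $W_v$ open. If every factor meets $C(k_v)$, then $W$ contains a strict point of $C(k)$.
\end{lem}

\begin{proof}
Choose a reduced divisor $\partial\subset C$ of degree two containing $C\cap\bigcup H_i$, and let $n\ge2$ bound the finite weights. Enlarge $T$ so that, outside $T$, the pair $(C,\partial)$ has good reduction and its local Campana points of weight $n$ lie in $\CC_v$. Choose $R\in(C\setminus\partial)(k)$ lying in every $W_v$, and regard $C\setminus\partial$ as a torus with origin $R$. Let $T'$ be the finite set of $v\notin T$ at which $R$ reduces into $\partial$. At these places $\partial$ has a $k_v$-point. By weak approximation, choose a $k$-point $\gamma$ of the torus that is close to the origin at $T$ and close to $\partial$ at $T'$. Then $\gamma^n$ has the same two properties. At all other places its multiplicities along $\partial$ are divisible by $n$. Thus $\gamma^n\in W$.
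\end{proof}

A \emph{conic bundle} is a morphism $f:X\to\PP^1_k$ whose geometric fibres are smooth conics or pairs of distinct lines. A fibre is \emph{split} if it is smooth or its two lines are defined over its field of definition. Let $N_f$ be the finite set of nodes of the nonsplit fibres. For all but finitely many $v$, the following hold.
\begin{itemize}
\item A nonsplit fibre over $\FF_v$ has exactly one $\FF_v$-point, and this point lies in $N_f$.
\item A split fibre over $\FF_v$ that is not contained in a fixed proper closed subset of $X$ has a smooth $\FF_v$-point outside that subset. This point lifts to every $k_v$-fibre with the given reduction.
\end{itemize}
We always put the exceptions into $S$. We also take $S$ so large that the smoothness and incidence properties of the finitely many subvarieties under discussion persist modulo $v\notin S$.

The following is a special case of \cite[Theorem~1.3]{Zhang}. We include a short proof in the spirit of \cite[Lemma~3.2]{Wei}.

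\begin{lem}\label{lem:purity}
Let $X$ be a quartic del Pezzo surface with a $k$-point or a smooth cubic surface with a $k$-line. Suppose that $X$ has conic bundles $f,g$ with $N_f\cap N_g=\varnothing$. For every finite closed $Z\subset X$ there is a set $S$ with the following property. Let $T\supset S$ be finite, and let $\prod_{v\in T}W_v\times\prod_{v\notin T}X(k_v)$ be an open set meeting $X(\A_k)^{\Br}$. Then the $k$-points of this set that reduce outside $Z$ at every $v\notin T$ are Zariski dense.
\end{lem}

\begin{proof}
After shrinking one $W_v$, we may assume that it misses a given curve and all fibres of $f$ and $g$ that are singular or meet $Z$. Choose $R\in X(k)$ in every $W_v$. The $f$-fibre $C$ through $R$ meets $Z$ modulo only finitely many $v\notin T$. At each of these where $C$ has split reduction, $C$ has a local point reducing outside $Z$. Weak approximation gives $R'\in C(k)$ that is close to these local points and lies in every $W_v$. If $R'$ reduces into $Z$ at some $v\notin T$, it therefore reduces into $N_f$.

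Repeat the construction on the $g$-fibre through $R'$ to obtain $R''$. Suppose that $R''$ reduces into $Z$ at $v\notin T$. Then this $g$-fibre has nonsplit reduction, so $R'$ and $R''$ reduce to the same point of $N_g$. That point lies in $Z$, hence in $N_f$, which is impossible.
\end{proof}

\section{A criterion for conic bundles, and at most one infinite line}\label{sec:one}

Let $X$ be as in Theorem~\ref{thm:main}. A \emph{triangle} is a hyperplane section consisting of three $k$-lines, which may be concurrent. Hyperplane sections of $X$ are reduced, so two intersecting $k$-lines lie in a triangle. Every other line meets one of its sides. Hence every $k$-line of $X$ lies in a triangle.

Let $\ell+\ell'+\ell''$ be a triangle, and let $f,g$ be the conic bundles defined by the planes through $\ell$ and through $\ell'$. The plane of a singular fibre is the tangent plane at its node. A common node of $f$ and $g$ therefore has a tangent plane containing $\ell$ and $\ell'$, so its $f$-fibre is the split fibre $\ell'+\ell''$. Thus $N_f\cap N_g=\varnothing$, and Lemma~\ref{lem:purity} applies to $X$.

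\begin{prop}\label{prop:criterion}
Let $\pi$ be a conic bundle on $X$. Let $\Delta$ be a weighted divisor whose support contains no fibre of $\pi$ and meets a general fibre in at most two geometric points. Suppose that the components of infinite weight lie in fibres. Then $(X\setminus Z,\Delta)$ satisfies Campana strong approximation with the Brauer--Manin obstruction for every finite closed $Z$.
\end{prop}

\begin{proof}
Let $\prod_{v\in T}W_v\times\prod_{v\notin T}\CC_v$ be an open set meeting the Brauer--Manin set, with $T$ large. By Lemma~\ref{lem:purity} there is a $k$-point on a general fibre $C$ that lies in every $W_v$ and reduces outside $N_\pi$ at every $v\notin T$. At each such $v$ the reduction of $C$ is split. So $C$ has a local point reducing outside $Z$ and outside the support of $\Delta$. Now apply Lemma~\ref{lem:conic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
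Choose a triangle $\ell+\ell'+\ell''$ with $H_\infty\subset\ell''$. If $H$ is not this triangle, we may assume that $\ell\not\subset H$. Then $H$ contains no fibre of $f$ and has degree two on the fibres, so Proposition~\ref{prop:criterion} applies.

Suppose that $H=\ell+\ell'+\ell''$, and choose the coordinate $t$ on $\PP^1$ with $f^{-1}(\infty)=\ell'+\ell''$. Let $n$ be the largest finite weight. Define $\Delta'$ by deleting $\ell$ from $\Delta$ and raising the remaining finite weights to $n$, and put $Z'=Z\cup N_f$. Proposition~\ref{prop:criterion} applies to $g$ and $\Delta'$.

Let $\prod_{v\in T}W_v\times\prod_{v\notin T}\CC_v$ be an open set meeting the Brauer--Manin set. Enlarge $T$, and shrink the $W_v$ so that they miss the singular $f$-fibres and the $f$-fibres meeting $Z$. For large $T$, the set $\prod_{v\in T}W_v\times\prod_{v\notin T}\CC_v(X\setminus Z',\Delta')$ also meets the Brauer--Manin set. It therefore contains a $k$-point $R$. Put $t=f(R)$ and $C=f^{-1}(t)$, and let $v\notin T$.

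If $\ord_v(t)\ge0$, then $C$ has split reduction because $R$ reduces outside $N_f$. So $C$ has a local point reducing outside $H\cup Z$. If $\ord_v(t)<0$, then $-\ord_v(t)$ is the sum of the multiplicities of $R$ along $\ell'$ and $\ell''$, so it is at least $n$. Choose a point of $C(k_v)$ reducing to a point of $\ell'$ outside $\ell\cup\ell''\cup Z$. Its multiplicity along $\ell'$ is $-\ord_v(t)$. In both cases $C(k_v)$ meets $\CC_v$, and Lemma~\ref{lem:conic} finishes the proof.
\end{proof}

\section{A conic of infinite weight}\label{sec:two}

\subsection{The surface of bisections}\label{subsec:Y}

Let $P\in k[t]$ be monic and separable of degree four. Put $E=k[t]/(P)$, let $\theta$ be the class of $t$, and let $\rho\in E^\times$ have square norm. The images of $\theta$, $\rho$ and $\xi\in E$ under the four maps $E\to\kbar$ are written $\theta_i,\rho_i,\xi_i$. For $P(t)\ne0$, consider the Brauer class
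\[
 \alpha(t)=\Cor_{E/k}(t-\theta,\rho).
\]
Define quadratic forms $h_0,\dots,h_3$ on $E$ by $\rho\xi^2=\sum_j h_j(\xi)\theta^j$, and put
\[
 Y=\{(\xi:\kappa):\ h_3(\xi)=0,\ h_2(\xi)=\kappa^2\}\subset\PP(E\oplus k).
\]
\emph{We assume that $Y(k)\ne\varnothing$.} Lagrange interpolation gives
\[
 h_3=\sum_i\frac{\rho_i\xi_i^2}{P'(\theta_i)},\qquad
 h_2=\sum_i(\theta_i-\Tr\theta)\frac{\rho_i\xi_i^2}{P'(\theta_i)}.
\]
Hence $Y$ is a smooth quartic del Pezzo surface, and its sections $Y_\infty=\{\kappa=0\}$ and $\{\xi_i=0\}$ are smooth curves of genus one. The subset $Z_Y=\{\kappa=h_1=0\}$ is finite, since $\rho_i\xi_i^2$ is independent of $i$ there.

The form $h_3$ has discriminant $\Nm_{E/k}(\rho)$ modulo squares, and it is isotropic. So the quadric $h_3=0$ is $\PP^1\times\PP^1$, and $Y$ is its double cover branched along $Y_\infty$. The rulings give conic bundles $\pi_1,\pi_2$ on $Y$. The nodes of $\pi_j$ are the ramification points of $\pi_j|_{Y_\infty}$. A smooth curve is not tangent to both rulings at one point, so Lemma~\ref{lem:purity} applies to $Y$.

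On $Y^\circ=Y\setminus Y_\infty$ we set $\kappa=1$, and we define regular functions $\tau,\delta$ by
\[
 h_\xi(t)=t^2+h_1(\xi)t+h_0(\xi)=(t-\tau)^2-4\delta .
\]
For $u\ne0$ put
\[
 \phi(\xi,u)=\tau(\xi)+u+\delta(\xi)/u .
\]
Since $h_\xi(\theta)=\rho\xi^2$, the element $t=\phi(\xi,u)$ satisfies
\begin{equation}\label{eq:norm}
 4u(t-\theta)=(2u+\tau-\theta)^2-\rho\xi^2 .
\end{equation}
If $P(t)\neq0$, it follows that
\begin{equation}\label{eq:soluble}
 \alpha(t)=\Cor_{E/k}(u,\rho)=(u,\Nm_{E/k}\rho)=0 .
\end{equation}
Conversely, if $h_\xi(t)$ is a nonzero square, then $u^2-(t-\tau)u+\delta$ has a nonzero root, and $t=\phi(\xi,u)$.

\begin{lem}\label{lem:local}
For all but finitely many $v$, the following hold.
\begin{enumerate}
\item Every $t\in k_v$ with $P(t)\ne0$ and $\alpha(t)=0$ equals $\phi(\xi,u)$ for some $\xi\in Y^\circ(k_v)$ and $u\in k_v^\times$.
\item If $\xi\in Y^\circ(k_v)$ reduces outside $Z_Y$, there is $u\in k_v^\times$ such that $t=\phi(\xi,u)$ lies in $\OO_v$ and $P(t)$ is a unit.
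\item For $j=1,2$, there are points of $Y^\circ(\OO_v)$ whose $\pi_j$-fibre meets $Y_\infty$ in two distinct $k_v$-points, and points whose $\pi_j$-fibre meets $Y_\infty$ in a closed point of degree two.
\end{enumerate}
\end{lem}

\begin{proof}
We use the Lang--Weil estimate and Hensel's lemma throughout.

(1) We must make $h_\xi(t)$ a nonzero square. If $\ord_v(t)<0$, any $\xi\in Y^\circ(\OO_v)$ will do. If $P(t)$ is a unit, the six points $\theta_1,\dots,\theta_4,t,\infty$ are distinct modulo $v$. The double cover $s^2=h_\xi(t)$ of $Y$ then reduces to a smooth intersection of three quadrics in $\PP^5$. For large $v$, uniformly in $t$, this has an $\FF_v$-point with $s\kappa\ne0$.

In the remaining case $t\equiv\theta_i$ for a root $\theta_i\in\OO_v$, and $\alpha(t)=(t-\theta_i,\rho_i)$. If $\rho_i$ is a square, take $\xi\in Y^\circ(\OO_v)$ with $\xi_i$ a unit. Otherwise $\ord_v(t-\theta_i)=2e$ is even. Choose an $\FF_v$-point of $Y^\circ$ with $\xi_i=0$ and $h_\xi'(\theta_i)\ne0$; the second condition excludes only the finitely many points with $h_\xi=(t-\theta_i)^2$. The function $\xi_i$ is smooth at this point. So, for a uniformizer $\varpi$ and any $\lambda\in\OO_v$, the point has a lift with $\xi_i=\varpi^e\lambda$. Then
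\[
 \varpi^{-2e}h_\xi(t)\equiv\rho_i\lambda^2+\varpi^{-2e}(t-\theta_i)h_\xi'(\theta_i)\pmod\varpi .
\]
The last term is a nonzero residue independent of $\lambda$. Hence the right side is a nonzero square for a suitable $\lambda$.

(2) Choose $\kappa$ so that $(\kappa\xi:\kappa)$ is primitive. The reduction of $\kappa^2h_\xi\in\OO_v[t]$ is of degree one, or of degree two with square leading coefficient. It takes nonzero square values at $(Nv-3)/2$ or more residues. One of these is not a root of $P$.

(3) The double cover $\pi_j:Y_\infty\to\PP^1$ has both split and inert fibres over $\FF_v$. The corresponding conics on $Y$ are smooth and have $\FF_v$-points outside $Y_\infty$.
\end{proof}

Fix a finite Galois extension $F/\QQ$ containing $k$, the $\theta_i$ and the $\sqrt{\rho_i}$. For each choice of signs, $\xi_i=\pm(\theta_i-\tau)/\sqrt{\rho_i}$ parametrizes an affine line in $Y^\circ_F$ on which $\delta=0$. Changing one sign is a reflection of the quadric, so it exchanges the rulings. Thus $\pi_1$ is an open immersion on one of these lines.

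Call $\xi\in Y^\circ(k)$ \emph{general} if $\Nm_{E/k}(\xi)\ne0$, its $\pi_1$-fibre is smooth, and the part $\Lambda$ of this fibre in $Y^\circ$ contains an $F$-point with $\delta=0$ but no point $\xi'$ with $h_{\xi'}=(t-\theta_i)^2$. All $k$-points of some dense open subset are general.

Let $\xi$ be general. Then $\Lambda$ is the conic $h_2=1$ in a two-dimensional subspace of $E$ on which $h_2$ is nondegenerate. The special orthogonal group $\TT$ of this plane acts simply transitively on $\Lambda$. It is the norm-one torus of the quadratic algebra $K_\xi$ defined by the two points at infinity of $\Lambda$. Since $\delta(-\xi')=\delta(\xi')$, there is $\beta\in\TT(F)$ with
\begin{equation}\label{eq:beta}
 \delta(\beta\xi)=\delta(-\beta\xi)=0 .
\end{equation}
Put
\begin{equation}\label{eq:G}
 G_\xi(u)=\prod_{i=1}^4\ \prod_{\xi'\in\Lambda(\kbar),\ \xi'_i=0}\bigl(2u+\tau(\xi')-\theta_i\bigr)\in k[u].
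\end{equation}
If $\xi_i'=0$ and $\tau(\xi')=\theta_i$, then $h_{\xi'}=(t-\theta_i)^2$. Hence $G_\xi(0)\ne0$.

\begin{lem}\label{lem:nodes}
Let $\xi$ be general. For all but finitely many $v$ the following holds. Let $\gamma\in\TT(\OO_v)$, and let $u\in\OO_v\setminus\{0\}$ divide $\delta(\gamma\xi)$. Then $t=\phi(\gamma\xi,u)$ lies in $\OO_v$. If $t\equiv\theta_i$ for a root $\theta_i\in\OO_v$ such that $\rho_i$ is not a square, then $(\gamma\xi)_i$ and one of the factors of index $i$ in \eqref{eq:G} vanish modulo a place above $v$.
\end{lem}

\begin{proof}
The first assertion is clear. For the second, \eqref{eq:norm} shows that $(\gamma\xi)_i$ and $2u+\tau(\gamma\xi)-\theta_i$ both vanish modulo $v$. The $i$th coordinate is a nonzero function on $\Lambda$. So, for almost all $v$, its zeros modulo $v$ are reductions of its zeros $\xi'$.
\end{proof}

\subsection{Reductions of finitely generated groups}

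The next two lemmas are versions of the tools of \cite{GM,HB}. For $I=1$, the first is the counting argument of Matthews \cite{Matthews}.

\begin{lem}\label{lem:count}
Let $L$ be a number field and let $\Gamma\subset L^\times$ be free of rank $r\ge1$. If $\Gamma'\subset\Gamma$ has index $I$ and $y\ge1$, then
\[
 \sum_{\#(\Gamma'\bmod\mathfrak p)\le y}\log N\mathfrak p\ \ll_{L,\Gamma}\ I^{1/r}y^{1+1/r},
\]
where $\mathfrak p$ runs over the primes of $L$ at which $\Gamma$ consists of units.
\end{lem}

\begin{proof}
Identify $\Gamma$ with $\ZZ^r$ and put $b(n)=\#(\Gamma'\cap[-n,n]^r)$. A translate of $[0,n-1]^r$ meets a coset of $\Gamma'$ in at most $b(n-1)$ points. Let $n\ge1$ be least with $b(n)>y$. Then $n^r\le Iy$ and $b(2n)\le5^ry$. For each $\mathfrak p$ in the sum, two of the elements counted by $b(n)$ are congruent modulo $\mathfrak p$. So $\mathfrak p$ divides $\gamma-1$ for one of the elements $\gamma\ne1$ counted by $b(2n)$. Each of these has logarithmic height $O(n)$, so the sum is $O(ny)$.
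\end{proof}

Call an element of $\widehat\ZZ^\times$ \emph{good} if it is not $-1$ modulo $4$ or modulo any odd prime. Call $\sigma\in\Gal(\overline\QQ/\QQ)$ good if its cyclotomic character is good.

\begin{lem}\label{lem:sieve}
Let $F/\QQ$ be finite and Galois, and put $\vartheta=1/(7[F:\QQ])$. Let $L/F$ be a finite abelian extension that is Galois over $\QQ$, and let $\sigma\in\Gal(\overline\QQ/F)$ be good. For large $B$ there are $\gg B/(\log B)^2$ primes $p\le B$ such that the Frobenius class of $p$ in $L$ contains $\sigma|_L$, and $p+1=2M$ with all prime factors of $M$ larger than $B^\vartheta$.
\end{lem}

\begin{proof}
Let $N_0$ be four times the absolute discriminant of $L$, and replace $L$ by $L(\mu_{N_0})$. Let $\mathcal A$ be the set of primes $p\le B$ in the class of $\sigma$. They satisfy $\gcd(p+1,N_0)=2$, and $\#\mathcal A\gg B/\log B$.

We apply the Bombieri--Vinogradov theorem of Murty and Murty \cite{MM}. It states that if a conjugacy class of $\Gal(L/\QQ)$ meets an abelian subgroup of index $d$, then the primes in this class have every level of distribution less than $1/\max(2,d-2)$, for moduli $e$ with $L\cap\QQ(\mu_e)=\QQ$. Taking the subgroup $\Gal(L/F)$ gives
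\[
 \sum_{e\le B^{3\vartheta},\ \gcd(e,N_0)=1}\Bigl|\#\{p\in\mathcal A:e\mid p+1\}-\frac{\#\mathcal A}{\varphi(e)}\Bigr|\ll\frac{B}{(\log B)^{3}} .
\]
Sift the numbers $p+1$ by the primes up to $B^\vartheta$ that do not divide $N_0$. The lower bound of the linear sieve \cite[Chapter~12]{FI} is positive at sifting ratio $3$, and it gives the assertion.
\end{proof}

It is essential that $\vartheta$ does not depend on $L$.

\subsection{Divisors in prescribed residue classes}

\begin{prop}\label{prop:key}
Let $F\supset k$ be finite and Galois over $\QQ$. There are an integer $r\ge2$ and a finite extension $F'/F$, Galois over $\QQ$, with the following property. Let $S$ and a quadratic extension $K/k$ satisfy:
\begin{enumerate}
\item no nontrivial abelian extension of $k$ inside $F'$ splits completely at all places of $S$;
\item $K\not\subset F'$, and at least $r$ places of $S$ split in $K$.
\end{enumerate}
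Let $\TT$ be the norm-one torus of $K/k$. Let $\delta,\psi\in k[\TT]$, $G\in k[u]$ and $\beta\in\TT(F)$ satisfy $\delta(\beta)=\delta(-\beta)=0$ and $\psi(1)G(0)\ne0$.

Then, for every sufficiently large finite set $T$ disjoint from $S$ and all $u_v\in k_v^\times$ $(v\in T)$, there is $(\gamma,u)\in\TT(k)\times k^\times$, arbitrarily close to $(1,u_v)$ at each $v\in T$, such that for all $v\notin S\cup T$
\begin{equation}\label{eq:divides}
 \gamma\in\TT(\OO_v),\qquad 0\le\ord_v(u)\le\ord_v(\delta(\gamma)),
\end{equation}
and $\psi(\gamma)$ and $G(u)$ do not both vanish modulo $v$.
\end{prop}

\begin{proof}
Take $\vartheta$ from Lemma~\ref{lem:sieve} and fix $r>18/\vartheta$. Put $D=(2[F:\QQ])!$, let $N$ be four times the product of the primes up to $2D+1$, and let $F'=F(\mu_N)$.

Take $c\ge1$ and $T$ so large that, for $v\notin S\cup T$, the extension $K/k$ is unramified, the data are integral, $\psi(1)G(0)$ is a unit, $\psi$ and $G$ have at most $c$ zeros modulo $v$, and $Nv>2c$. Sums over $v$ below range over these places. Call such a place \emph{bad} for $(\gamma,u)$ if $\psi(\gamma)\equiv G(u)\equiv0$.

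By (2) and the unit theorem, there is a free group $\Gamma$ of rank $r$ consisting of squares of norm-one $S$-units of $K$. There is also $\eta\in\OO_S^\times$ of infinite order. After passing to subgroups of finite index, all elements of $\Gamma$ and $\langle\eta\rangle$ are as close to $1$ at $T$ as we wish. Let $n_v$ and $o_v$ be the orders of these two groups modulo $v$. If $\Gamma'\subset\Gamma$ has index $I$ and has order $n'_v$ modulo $v$, then Lemma~\ref{lem:count} and dyadic summation give, for $y\ge1$,
\begin{equation}\label{eq:sums}
 \sum_{o_v\ge y}o_v^{-3}\ll y^{-1},\qquad
 \sum_v(n'_v)^{-3/2}\ll I^{1/r},\qquad
 \sum_{n'_v\le y}\frac1{n'_v}\ll(Iy)^{1/r}.
\end{equation}
By H\"older's inequality, $\Sigma=\sum_v1/(o_vn_v)$ is finite. Put $\omega=\exp(-2c^2\Sigma)$, and choose a finite set $\mathcal P$ of places outside $S\cup T$ with
\begin{equation}\label{eq:tail}
 c^2\sum_{v\notin\mathcal P}\frac1{o_vn_v}<\frac\omega2 .
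\end{equation}

\emph{Step 1: residues at $\mathcal P$.}
Choose, uniformly and independently, $\gamma$ in the image of $\Gamma$ in $\prod_{v\in\mathcal P}\TT(\FF_v)$, an integer $j$ modulo $\prod_{v\in\mathcal P}o_v$, and elements $u_v\in\FF_v^\times$ for $v\in\mathcal P$. Given $\gamma$ and $j$, the probability that no $v\in\mathcal P$ is bad for $(\gamma,u_v\eta^j)$ is at least
\[
 \prod_{v\in\mathcal P,\ \psi(\gamma)\equiv0}\Bigl(1-\frac c{Nv-1}\Bigr)
 \ge\exp\Bigl(-2c\sum_{v\in\mathcal P,\ \psi(\gamma)\equiv0}\frac1{o_v}\Bigr).
\]
The event $\psi(\gamma)\equiv0\pmod v$ has probability at most $c/n_v$. By Jensen's inequality, the mean of the right side is at least $\omega$. We can therefore fix $(u_v)_{v\in\mathcal P}$ so that, with probability at least $\omega$ in $(\gamma,j)$, no place of $\mathcal P$ is bad. Lift these $u_v$ to units.

\emph{Step 2: Frobenius classes.}
Let $\mathcal U$ be the group of id\`eles that are arbitrary at $S$, lie in small open subgroups at $T\cup\mathcal P$, and are units elsewhere. Let $L_0/k$ be the class field of $k^\times\mathcal U$. It splits completely at $S$, so $L_0\cap F'=k$ by (1). Hence some $\sigma\in\Gal(\kbar/F')$ restricts on $L_0$ to the inverse of the Artin symbol of $(u_v)_{v\in T\cup\mathcal P}$.

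We claim that $\sigma=\sigma_1\cdots\sigma_s$ with $s\le3$, where each $\sigma_i\in\Gal(\kbar/F')$ is good and is nontrivial on $K$. The cyclotomic image of $\Gal(\kbar/FK)$ contains all $D$th powers. So that of $\Gal(\kbar/F'K)$ contains $\prod_{q\nmid N}(\ZZ_q^\times)^D$. For each prime $q\nmid N$ there are at least three $D$th powers in $\FF_q^\times$. Suppose first that $\sigma$ is trivial on $K$. Take $\sigma_1\in\Gal(\kbar/F')$ nontrivial on $K$. Multiplying it by an element of $\Gal(\kbar/F'K)$, we can make it avoid two given residues modulo every $q\nmid N$. Thus we can make both $\sigma_1$ and $\sigma_2=\sigma_1^{-1}\sigma$ good; modulo $N$ both are $1$. If $\sigma$ is nontrivial on $K$, first divide it by one good element of this kind. This proves the claim.

\emph{Step 3: the prime factors of $u$.}
Let $L$ be the Galois closure of $FKL_0$ over $\QQ$. It is abelian over $F$. For large $B$, the set $\mathcal E=\{v:o_v\le B^{\vartheta/3}\}$ contains $\mathcal P$. We successively choose primes $p_i=2M_i-1\le B$, for $1\le i\le s$, by applying Lemma~\ref{lem:sieve} to $\sigma_i$. Choose a prime of $L$ above $p_i$ with Frobenius $\sigma_i|_L$, and let $w_i$ be the place of $k$ below it. Then $Nw_i=p_i$, and $w_i$ splits completely in $F$ and is inert in $K$. So $\TT(\FF_{w_i})$ is cyclic of order $2M_i$, and $\Gamma$ maps into its subgroup of order $M_i$. We may require in addition that
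\begin{itemize}
\item $\Gamma$ maps onto this subgroup;
\item $M_i$ is coprime to $M_1\cdots M_{i-1}\prod_{v\in\mathcal E}n_v$.
\end{itemize}
Indeed, if the first condition fails, the image has order at most $B^{1-\vartheta}$. By Lemma~\ref{lem:count} this excludes $O(B^{(1-\vartheta)(1+1/r)})$ primes. Since $n_v\le Nv+1$, the same lemma, applied to $\langle\eta\rangle$, shows that the product in the second condition has $O(B^{2\vartheta/3})$ prime factors. Only those exceeding $B^\vartheta$ matter, so this condition excludes $O(B^{1-\vartheta/3})$ primes. Both bounds are $o(B/(\log B)^2)$.

By the choice of $\sigma$, there is $u_0\in k^\times$ that is close to $u_v$ at $T\cup\mathcal P$, has valuation one at each $w_i$, and is a unit at all other places outside $S$. Since $M_i$ is odd, one of $\pm\beta$ reduces into the subgroup of order $M_i$. The $M_i$ are pairwise coprime. Hence $\Gamma$ contains a coset $\gamma_0\Gamma'$, with $\Gamma'$ of index $I=M_1\cdots M_s\le B^3$, on which $\delta$ vanishes modulo every $w_i$. All pairs $(\gamma,u_0\eta^j)$ with $\gamma\in\gamma_0\Gamma'$ satisfy \eqref{eq:divides} and the conditions at $T$.

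\emph{Step 4: removing the bad places.}
The index $I$ is coprime to $\prod_{v\in\mathcal E}n_v$. So $\gamma_0\Gamma'$ and $\Gamma$ have the same image in $\prod_{v\in\mathcal E}\TT(\FF_v)$, and $n'_v=n_v$ for $v\in\mathcal E$. By \eqref{eq:sums} and H\"older's inequality,
\[
 \sum_{v\notin\mathcal E}\frac1{o_vn'_v}\ll(B^{-\vartheta/3})^{1/3}(B^{3/r})^{2/3}=B^{2/r-\vartheta/9}.
\]
This tends to zero. By \eqref{eq:tail}, we can fix $B$ so that $c^2\sum_{v\notin\mathcal P}1/(o_vn'_v)<3\omega/4$.

Let $J$ be a large multiple of $\prod_{v\in\mathcal P}o_v$. For $J<j\le2J$, the number $G(u_0\eta^j)$ is nonzero and vanishes modulo $O(J)$ places. Choose $j$ uniformly in this range. Independently, choose $\gamma\in\gamma_0\Gamma'$ uniformly modulo all the places just mentioned and those of $\mathcal P$. By Step 1, no place of $\mathcal P$ is bad for $(\gamma,u_0\eta^j)$ with probability at least $\omega$. Separating the places with $n'_v\le J^2$ from the others, the probability that some $v\notin\mathcal P$ is bad is at most
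\[
 \sum_{v\notin\mathcal P,\ n'_v\le J^2}\frac{c^2}{n'_v}\Bigl(\frac1{o_v}+\frac1J\Bigr)+O(J)\frac c{J^2}
 \le\frac{3\omega}4+O(J^{2/r-1}).
\]
For large $J$ this is less than $\omega$. So some pair $(\gamma,u_0\eta^j)$ has no bad place.
\end{proof}

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Write $H=\ell+H_\infty$, where $\ell$ is a $k$-line of finite weight. Let $f$ be the conic bundle defined by $\ell$, with $f^{-1}(\infty)=H_\infty$. Choose a triangle $\ell+\ell'+\ell''$, equal to $H$ if $H_\infty$ is singular, and let $g$ be the conic bundle defined by $\ell'$.

We first pass to the setting of \S\ref{subsec:Y}. One of the five singular geometric fibres of $f$ is the split fibre $\ell'+\ell''$. So the class $\alpha_X\in\Br(k(t))$ of the generic fibre has ramification locus of degree at most four. It vanishes over $k((1/t))$, because $H_\infty$ has a smooth $k$-point. The map $g$ has degree two on $H_\infty$ if this conic is smooth, and on $\ell'$ otherwise. The $g$-fibre through a general $k$-point of that curve is a smooth conic. It has degree two over the $t$-line and has two distinct $k$-points above $\infty$. Its function field is therefore $k(t,\sqrt{h_*})$ for a monic separable quadratic polynomial $h_*$, and this field splits $\alpha_X$.

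At a ramified point of $\alpha_X$, the value of $h_*$ is thus zero or equal to the residue of $\alpha_X$ modulo squares. Complete the ramification locus to a divisor $P=0$ of degree four by adding $k$-points at which $h_*$ is a nonzero square. Let $\rho\in E^\times$ represent the residues. Then $h_*(\theta)=\rho\xi_*^2$ for some $\xi_*\in E$, so $Y(k)\neq\varnothing$. The difference $\alpha_X-\alpha$ is unramified on the affine line, hence constant \cite[Corollary~6.4.6]{GSz}. Over $k((1/t))$ it equals $(t,\Nm_{E/k}\rho)$. It follows that $\rho$ has square norm and $\alpha_X=\alpha$.

Let $S_0$ contain the exceptional places for $X$, $f$, $H$ and $Z$, those of Lemma~\ref{lem:local}, those of Lemma~\ref{lem:purity} for $(Y,Z_Y)$, and the places at which $Y(\A_k)^{\Br}$ imposes a condition. Take $r$ and $F'$ from Proposition~\ref{prop:key}. Choose distinct places $v_0,\dots,v_r\notin S_0$, with $v_0$ completely split in $F'$. Let $S$ contain $S_0$ and these places and satisfy condition (1) of that proposition. We prove Campana strong approximation off $S$.

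Let $T_0$ be a nonempty finite set disjoint from $S$, and let $W_v\subset(X\setminus Z)(k_v)$ be nonempty and open for $v\in T_0$. Choose $t_v\in f(W_v)\cap k_v$ with $P(t_v)\neq0$ and with smooth fibre disjoint from $Z$. All nearby fibres have these properties and meet $W_v$. By Lemma~\ref{lem:local}(1), $t_v=\phi(\xi_v,u_v)$ for some $\xi_v,u_v$. By Lemmas~\ref{lem:purity} and \ref{lem:local}(3), there is a general $\xi\in Y^\circ(k)$ such that
\begin{itemize}
\item $\xi$ is close to $\xi_v$ for $v\in T_0$ and reduces outside $Z_Y$ for $v\notin S\cup T_0$;
\item $K_\xi$ splits at $v_1,\dots,v_r$ and does not split at $v_0$.
\end{itemize}
In particular $K_\xi$ is a field not contained in $F'$.

By \eqref{eq:beta}, Proposition~\ref{prop:key} applies to the functions $\delta(\gamma\xi)$ and $\psi(\gamma)=\Nm_{E/k}(\gamma\xi)$ and to $G_\xi$. Take $T\supset T_0$ large, and choose $u_v$ for $v\in T\setminus T_0$ by Lemma~\ref{lem:local}(2). Let $(\gamma,u)$ be given by the proposition, and put $t=\phi(\gamma\xi,u)$ and $C=f^{-1}(t)$.

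The conic $C$ meets $W_v$ for $v\in T_0$, and it has a $k$-point by \eqref{eq:soluble}. Let $v\notin S\cup T_0$. Then $t\in\OO_v$, and $t$ is not congruent to a root $\theta_i$ for which $\rho_i$ is a nonsquare. This follows from the choice of $u_v$ if $v\in T$, and from Lemma~\ref{lem:nodes} otherwise. So $C$ has split reduction, not contained in $H$, and it has a local point reducing outside $H\cup Z$. Lemma~\ref{lem:conic} now gives a strict $k$-point lying in $W_v$ for $v\in T_0$ and in $\CC_v$ for $v\notin S\cup T_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:markoff}]
For two infinite weights, use Theorem~\ref{thm:main}(2). Otherwise use Theorem~\ref{thm:main}(1), and omit the finitely many places at which the nonempty open set $X_m(\A_k)^{\Br}$ imposes a condition.
\end{proof}

\section{Campana points over the integers}\label{sec:Z}

In this section $k=\QQ$, $a=b=c=1$ and $d=m-4$. The letters $S$ and $T$ now denote finite sets of primes. Over $\ZZ$ there is no unit $\eta$, and a conic in $Y$ has unit rank at most one. We replace the group $\Gamma$ by the units of many different conics, and we replace the averaging over $\eta$ by the following count.

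\begin{lem}\label{lem:linear}
Fix coprime nonzero integers $A_0,A_1$ and $0<\nu<1/4$. Let $B$ be large, let $p_1$ be a prime with $B^\nu<p_1\le B^{1/4}$, and put $L(n)=A_1p_1n-A_0$. Then only $O(B^{1-\nu}\log B)$ positive integers $n\le B$ admit primes $p,q$ with
\[
 p\mid L(n),\qquad q>B^\nu,\qquad q\mid(p_1+1)(n+1),\qquad p\equiv\pm1\pmod q .
\]
\end{lem}

\begin{proof}
Write $|L(n)|=pe$ and put $s=\min(p,e)$. Then $s\ll B^{5/8}$, and $s$ is coprime to $A_1p_1$.

Suppose that $q\mid p_1+1$. There are $O(1)$ such $q$, and they do not divide $A_1p_1$. If $s=p$, then $s\equiv\pm1\pmod q$, $s>1$, and $n$ is determined modulo $s$. If $s=e$, then $L(n)\equiv\pm s\pmod{sq}$, so $n$ lies in at most two classes modulo $sq$. In both cases the sum over $s$ is $O(q^{-1}B\log B+B^{5/8})$.

Suppose that $q\mid n+1$. Then $L(n)\equiv-A\pmod q$, where $A=A_1p_1+A_0$. The cases $A\mid L(n)$ and $q\mid A$ account for $O(B^{1-\nu})$ values of $n$. Otherwise $q\nmid s$, and $q$ divides the nonzero integer $s^2-1$ if $s=p$, or the nonzero integer $s^2-A^2$ if $s=e$. So each $s$ allows $O(1)$ primes $q$, and $n$ is determined modulo $sq$. The sum over $s$ is $O(B^{1-\nu}\log B+B^{5/8})$.
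\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
We must prove (1)$\Rightarrow$(2), and we may assume that $n_x<\infty$. The point $[0:1:1:0]$ lies in every $\CC_p$. If a second weight is finite, (2) therefore follows from Theorem~\ref{thm:main}(1). So let $n_y=n_z=\infty$.

\emph{Step 1: reduction to the base.}
The fibre of $x/w$ over $t$ is
\[
 C_t:\quad x=tw,\qquad y^2+z^2-tyz=(m-t^2)w^2 .
\]
A point of $C_t(\QQ_p)$ reduces outside $D_y\cup D_z$ exactly when $t\in\ZZ_p$. Put $P=(t^2-4)(t^2-m)$ and $\rho=d$. The class of $C_t$ is $(t^2-4,m-t^2)=(P(t),d)=\alpha(t)$. Order the roots of $P$ as $2,-2,\sqrt m,-\sqrt m$. Then $\xi_*=(0,0,1,1)$ lies in $Y^\circ(\QQ)$, and $\phi(\xi_*,u)=u+1/u$. On the plane $\xi_1=\xi_2$, $\xi_3=\xi_4$ we have $h_3=0$ and $h_2=\xi_3^2-\xi_1^2$. Label the rulings so that this plane gives the $\pi_2$-fibre through $\xi_*$. That fibre has two real points at infinity.

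Take $F=\QQ(\sqrt m,\sqrt d)$ and $N=24|md|$. Let $S$ contain the primes dividing $N$ and the primes in the set $S_0$ of the proof of Theorem~\ref{thm:main}(2). Let $T_0$ be a nonempty finite set of primes outside $S$, and let $W_p\subset\CC_p$ be nonempty and open for $p\in T_0$. Define nonempty open sets $\Theta_p\subset\ZZ_p$ as follows.
\begin{itemize}
\item For $p\in S$, it consists of the $t$ with $t^2-4\in\QQ_p^{\times2}$.
\item For $p\in T_0$, it consists of the $t$ for which $C_t$ is smooth and meets $W_p$.
\item For all other $p$, it consists of the $t\not\equiv\pm2\pmod p$.
\end{itemize}
It suffices to find $t\in\ZZ$ with $\alpha(t)=0$ such that
\begin{equation}\label{eq:goal}
 t\in\Theta_p\quad\text{whenever $p\in S\cup T_0$ or $d$ is a nonsquare modulo $p$.}
\end{equation}
Indeed, for $p\in S$ the conic $C_t$ then has a $\QQ_p$-point on $D_x$, which lies in $\CC_p$. For $p\notin S\cup T_0$, the reduction of $C_t$ is either split, or nonsplit with $t^2\equiv m$ and node $[t:0:0:1]$. In both cases $C_t$ has a $\QQ_p$-point reducing into $U_m$. Lemma~\ref{lem:conic} then gives the required point.

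\emph{Step 2: a first bisection.}
For $p\in S$, choose a finite set $V_p\subset\ZZ_p^\times\setminus\{\pm1\}$ representing the units modulo $N\ZZ_p$. For $u\in V_p$ we have $\phi(\xi_*,u)\in\Theta_p$, and this persists near $\xi_*$. By Lemmas~\ref{lem:purity} and \ref{lem:local}, there is a general $\xi\in Y^\circ(\QQ)$ such that
\begin{itemize}
\item $\phi(\xi,V_p)\subset\Theta_p$ for $p\in S$, and $\phi(\xi,\QQ_p^\times)$ meets $\Theta_p$ for every other $p$;
\item the points at infinity of its $\pi_2$-fibre $\Lambda_2$ are conjugate over a real quadratic field, and $\pi_1|_{Y_\infty}$ is unramified at them.
\end{itemize}
Here we take $\xi$ close to $\xi_*$ at $S$ and at the real place, use part (1) of Lemma~\ref{lem:local} at $T_0$ and part (3) at one further prime, and avoid $Z_Y$ elsewhere so that part (2) applies. Let $\epsilon_0$ be a unit of infinite order in the torus acting on $\Lambda_2\cap Y^\circ$.

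Put $\vartheta=1/7$, $r=8$ and $R=2r^2$. Let $T$ contain $S\cup T_0$ and the primes up to $8R+1$, and be so large that all the points $\epsilon_0^i\xi$ are integral outside $T$. For $p\in T\setminus S$ choose $u_p$ with $\phi(\xi,u_p)\in\Theta_p$, and put $u_0=\prod_{p\in T\setminus S}p^{\ord_p(u_p)}$. For $p\in S$ choose $u_p\in V_p$ congruent to $u_0$ modulo $N\ZZ_p$. After replacing $\epsilon_0$ by a power, we have $\phi(\epsilon_0^i\xi,u_p)\in\Theta_p$ for all $i$ and all $p\in T$.

\emph{Step 3: many conics.}
As $i\to\infty$, the point $\xi'=\epsilon_0^i\xi$ tends to a real point of $Y_\infty$ at which $\pi_1|_{Y_\infty}$ is unramified. So for large $i$ it is general, and $K_{\xi'}$ splits over the reals. The algebra $K_{\xi'}$ is the fibre at $\xi'$ of the double cover $\Lambda_2\times_{\PP^1}Y_\infty\to\Lambda_2$, formed with $\pi_1$. The two branch points of $\pi_1|_{\Lambda_2}$ differ from the four branch points of $\pi_1|_{Y_\infty}$. So this cover has eight branch points and genus three. By Faltings's theorem, applied to its quadratic twists, each algebra $K_{\xi'}$ occurs only finitely often.

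We can therefore choose general points $\xi^{(1)},\dots,\xi^{(R)}$ in the orbit such that $K_j=K_{\xi^{(j)}}$ is a real quadratic field, ramified at a prime $l_j\notin T$ that is unramified in $K_1,\dots,K_{j-1}$. Let $\TT_j$ be its torus, $\chi_j$ its quadratic character on $\widehat\ZZ^\times$, and $\beta_j$ a point as in \eqref{eq:beta}.

Let $T'\supset T$ contain the primes ramified in some $K_j$, those where some $\beta_j$ is not integral, and the exceptions in Lemma~\ref{lem:nodes} for the $\xi^{(j)}$. We also require that, outside $T'$, the actions of the $\TT_j$ have good reduction and the $\Nm_{E/\QQ}(\xi^{(j)})$ are units. For $p\in T'\setminus T$, choose a unit $u_p$ with $\phi(\xi^{(j)},u_p)\in\Theta_p$ for all $j$. At most $4R<(p-1)/2$ residues are excluded, so $u_p$ can be taken in either square class.

Define $\sigma\in\widehat\ZZ^\times$ to be $u_p/u_0$ at $p\in T'$ and $1$ elsewhere. Then $\sigma\equiv1\pmod N$. By choosing the square classes at $l_1,\dots,l_R$ last and in this order, we arrange that $\chi_j(\sigma)=1$ for all $j$. In the same way, choose $\sigma_1\in\widehat\ZZ^\times$ with all $\chi_j(\sigma_1)=-1$ that is $1$ at the primes dividing $N$ and outside $T'$, and is not congruent to $-1$ or $-\sigma$ at the other primes. Put $\sigma_2=\sigma/\sigma_1$. Both $\sigma_i$ are good, are $1$ modulo $N$, and satisfy $\chi_j(\sigma_i)=-1$ for all $j$.

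\emph{Step 4: two primes.}
Choose $\epsilon_j\in\TT_j(\QQ)$ that is the square of a norm-one unit of infinite order and whose powers are all close to $1$ at $T'$. The $\epsilon_j$ are multiplicatively independent, because $K_j\not\subset K_1\cdots K_{j-1}$.

Apply Lemma~\ref{lem:sieve} with base field $\QQ$ and a cyclotomic field $L$. It gives $\gg B/(\log B)^2$ primes $p=2M-1\le B$ close to $\sigma_i$ at $T'$. They split completely in $F$ and are inert in every $K_j$. Modulo a prime of $K_1\cdots K_R$ above $p$, all the $\epsilon_j$ lie in the subgroup of order $M$ of $\FF_{p^2}^\times$. The number $M$ has fewer than $r$ prime factors. If $r^2$ of the $\epsilon_j$ fail to generate this subgroup, then $r$ of them lie in one subgroup of order at most $B^{1-\vartheta}$. By Lemma~\ref{lem:count} this happens for $O(B^{27/28})$ primes, which we discard.

For $\theta_i=\pm2$, the points $\xi'$ in the product \eqref{eq:G} for $\xi^{(j)}$ form at most one pair $\pm\xi'$. So $\tau(\xi')$ is rational, and we can write $(\theta_i-\tau(\xi'))/(2u_0)=A_0/A_1$ with coprime nonzero integers. This gives at most $2R$ pairs $(A_0,A_1)$.

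For large $B$, choose one of the remaining primes $p_1\le B^{1/4}$ for $\sigma_1$, using $B^{1/4}$ in place of $B$, and then one of the remaining primes $p_2\le B$ for $\sigma_2$. Write $p_i=2M_i-1$. Let $\mathcal P$ be the set of primes dividing one of the numbers $A_1p_1p_2-A_0$. By Lemma~\ref{lem:linear} with $\nu=\vartheta/4$, we can choose $p_2$ so that $M_1M_2$ is coprime to $\prod_{p\in\mathcal P}(p^2-1)$. Excluding $O(B^{1-\nu})$ further values, we also have $\gcd(M_1,M_2)=1$.

Since $R>2(r^2-1)$, some $\epsilon_j$ has order $M_i$ modulo $p_i$ for both $i=1$ and $i=2$. As $M_i$ is odd, one of $\pm\beta_j$ is a power of $\epsilon_j$ modulo a prime of $F$ above $p_i$. By the Chinese remainder theorem, there is a power $\gamma=\epsilon_j^e$ with
\[
 \delta(\gamma\xi^{(j)})\equiv0\pmod{p_1p_2},\qquad (p^2-1)\mid e\quad\text{for all }p\in\mathcal P .
\]
Put $t=\phi(\gamma\xi^{(j)},u_0p_1p_2)$. For $p\in T'$, the number $u_0p_1p_2$ is close to $u_p$, so $t\in\Theta_p$. For $p\notin T'$, we have $t\in\ZZ_p$ by Lemma~\ref{lem:nodes}. Hence $t\in\ZZ$, and $\alpha(t)=0$ by \eqref{eq:soluble}.

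Finally, suppose that $p\notin T'$, that $t\equiv\pm2\pmod p$, and that $d$ is a nonsquare modulo $p$. By Lemma~\ref{lem:nodes}, $p$ lies in $\mathcal P$ and divides $\Nm_{E/\QQ}(\gamma\xi^{(j)})$. But $p\in\mathcal P$ forces $\gamma\equiv1\pmod p$, and $\Nm_{E/\QQ}(\xi^{(j)})$ is a unit at $p$. This contradiction proves \eqref{eq:goal}.
\end{proof}

\begin{rmk}\label{rem:false}
For $n_y=n_z=\infty$, Campana strong approximation with the Brauer--Manin obstruction can fail off the real place. Take $m=2$ and the point $(1,1,0)\in U_2(\QQ)$. The class $(x^2-4,-2)$ lies in $\Br(X_2)$ by \cite[Proposition~3.2]{CTWX}, and its real invariant at this point is nonzero. By reciprocity, the same holds for every rational point close to $(1,1,0)$ at a suitable finite set of primes. Such a point has $|x|\le2$. If it is a Campana point over $\ZZ$, then $x\in\{0,\pm1,\pm2\}$. The Brauer--Manin conditions, however, allow us to prescribe $x\equiv3$ modulo a further large prime.
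\end{rmk}

\begin{rmk}\label{rem:open}
For two infinite weights one may hope that the Brauer--Manin obstruction on $X_m\setminus(D_y\cup D_z)$, together with an unboundedness condition at infinity, describes the closure at all finite places. We have not proved this. Every point constructed above is joined to the boundary by a chain of rational curves over $k$. So our method cannot reach adelic points on which $\Br(X_m)$ takes other local values than it does on the $k$-points of the boundary. The method also needs the smooth $k$-point on $H_\infty$ assumed in Theorem~\ref{thm:main}(2).
\end{rmk}

\end{document}
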